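\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title[Log Calabi-Yau pairs of Fano type]{A short proof of the boundedness of log Calabi-Yau pairs of Fano type}
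\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and Xu that klt pairs $(X,B)$ of fixed dimension, with $K_X+B\sim_\Q 0$, $B$ big and coefficients in a DCC set, are bounded. A klt complement whose components span the class group replaces the study of birational models in families.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(X,B)$ be a complex projective klt pair with $K_X+B\sim_\Q 0$. When $B$ is big, $X$ is said to be of Fano type. Such pairs arise as general fibers of Iitaka fibrations, and one would like to know that they move in finitely many families once the dimension is fixed and the coefficients of $B$ satisfy the descending chain condition (DCC). For $-K_X$ ample this follows from \cite{HMX14}. The general case is the main theorem of Hacon and Xu \cite[1.3]{HX15}.

\begin{thm}\label{t-main}
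Let $n$ be a positive integer and $I\subset[0,1]\cap\Q$ a DCC set. There is a positive integer $k=k(n,I)$ with the following property. Suppose that $(X,B)$ is a projective klt pair of dimension $n$, that $B$ is big with coefficients in $I$, and that $\kappa(K_X+B)=0$. Then $h^0(k(K_X+B))=1$. Furthermore, those pairs for which $K_X+B\sim_\Q 0$ form a bounded family.
\end{thm}

In \cite{HX15} this is applied to effective Iitaka fibrations and to weak Fano varieties of given index. It is also an ingredient of Birkar's proof of the Borisov--Alexeev--Borisov (BAB) conjecture \cite{Bir19,Bir21}.

The proof in \cite{HX15} begins by passing to the anticanonical model $X\dasharrow Z$, which is bounded by \cite[1.5, 1.7]{HMX14}. The main work is to recover $X$ from $Z$. For this one makes the log canonical divisor of the family $\Q$-Cartier, extracts divisors in families, extends sections from the fibers, matches the Mori chambers of all fibers, and finally follows the faces of their nef cones \cite[2.4--2.9]{HX15}. Choi, Li and Zhou \cite{CLZ25} develop the same method further and supply the fiberwise $\Q$-factorializations that it needs. Birkar's theorems on Fano type fibrations \cite[1.2, 1.3]{Bir24} are much more general, but they rest on BAB and hence on Theorem \ref{t-main}.

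In this note we keep the reduction to $Z$ and replace all of the remaining steps by a direct proof of the following statement.

\begin{thm}\label{t-models}
Let $\sC$ be a bounded set of klt Fano varieties. Consider the normal projective varieties $X$ admitting a birational contraction $\phi\colon X\dasharrow Z$, with $Z\in\sC$, such that every $\phi$-exceptional divisor $E$ has discrepancy $a(E,Z,0)\le 0$. These varieties form a bounded set.
\end{thm}

The idea is as follows. By \cite[1.6]{HMX14}, log birationally bounded pairs with ample log canonical divisor are bounded, provided that their coefficients and log discrepancies stay away from zero. This is the criterion behind \cite[1.7]{HMX14}, so it is already an input of \cite{HX15}. It does not apply to $(X,B)$, nor to the pair obtained by adding a general ample divisor to $B$, since the support and coefficients of that divisor are not under control. We therefore change the boundary. On $Z$ we construct a klt complement $C$ of bounded index which contains the singular locus and whose components span the class group. On each $X$ as above, the crepant transform of $C$ is a boundary whose components again span the class group. It thus supports an ample divisor $G$, in general not effective. Adding $tG$ makes the log canonical divisor ample and does not change the support. We may take $t$ as small as we like, separately for each $X$, so no bound on $G$ is needed.

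The only construction made in a family is that of $C$. It uses a resolution of singularities, the deformation of line bundles and Bertini's theorem. We never run a minimal model program in a family or compare the cones of different fibers, and $X$ need not be $\Q$-factorial. The deep results we quote, all from \cite{BCHM10} and \cite{HMX14}, are stated below, and the original proof depends on each of them.

Several ideas come from earlier work. The reduction to $Z$ and the argument for Lemma \ref{l-eps} are those of \cite{HX15}. Perturbing a Calabi-Yau boundary within its support in order to apply \cite[1.6]{HMX14} goes back to the proof of \cite[1.7]{HMX14}, where the boundary is itself ample. The closest later work is \cite[\S 4]{Bir24}, which uses that criterion, bounded klt complements and bounded generators of N\'eron--Severi groups within a longer induction. The constancy of Picard and class groups in families of this kind is well known; see \cite[\S 6]{dFH11}, \cite[\S 4]{Sho20} and \cite{CLZ25}. The statement of Theorem \ref{t-models} is also known, for instance as a consequence of BAB. Our contribution is the observation that one suitably chosen complement on $Z$ handles all the models $X$ at once.

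\section{Preliminaries}
\begin{notation}
We work over $\mathbb C$, with the terminology of \cite{KM98} and \cite{BCHM10}. The discrepancy of a prime divisor $E$ is denoted $a(E,X,B)$. The \emph{total log discrepancy} of $(X,B)$ is the infimum of $1+a(E,X,B)$ over all prime divisors $E$ on or over $X$. A $\Q$-divisor $D$, not necessarily $\Q$-Cartier, is \emph{big} if it is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor. We write $h^0(D)$ for $h^0(X,\sO_X(\lfloor D\rfloor))$. A \emph{birational contraction} is a birational map whose inverse contracts no divisor.
\end{notation}

\begin{defn}\label{d-crepant}
Let $V\dasharrow V'$ be a birational map of normal projective varieties, and define $K_V$ and $K_{V'}$ by the same rational form. Let $D$ be a $\Q$-divisor on $V$, not necessarily effective, with $m(K_V+D)=\ddiv_V(f)$ for some integer $m>0$ and some rational function $f$. The \emph{crepant transform} $D'$ of $D$ is defined by
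$$m(K_{V'}+D')=\ddiv_{V'}(f).$$
\end{defn}

On a common resolution, both sides pull back to the divisor of $f$. Hence $(V,D)$ and $(V',D')$ have the same discrepancies, and a prime divisor $E$ on $V'$ has coefficient $-a(E,V,D)$ in $D'$. In particular $D'$ does not depend on $m$ or $f$, and $k(K_V+D)\sim 0$ if and only if $k(K_{V'}+D')\sim 0$. For a birational contraction, $D'$ is the pushforward of $D$.

\begin{thm}[{\cite[1.4.3, 1.2, 3.9.2]{BCHM10}}]\label{t-bchm}
Let $(X,B)$ be a projective klt pair, with $B$ a $\Q$-divisor.
\begin{enumerate}
\item Any finite, possibly empty, set of exceptional divisors of discrepancy at most $0$ is the set of exceptional divisors of a projective birational morphism $X'\to X$ with $X'$ $\Q$-factorial.
\item If $K_X+B$ is big, then $(X,B)$ has a log canonical model.
\item If $X$ is $\Q$-factorial, $B$ is big and $K_X+B$ is pseudo-effective, then $(X,B)$ has a minimal model whose log canonical divisor is semiample.
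\end{enumerate}
\end{thm}

\subsection{Boundedness}
A set of varieties is \emph{bounded} if its members are isomorphic to closed fibers of a single projective morphism $\mathcal X\to S$ of schemes of finite type. For a set of pairs we ask in addition that the boundaries be the fibers of a single $\Q$-divisor on $\mathcal X$. A set of pairs $(X,\Delta)$ is \emph{log birationally bounded} if for each of them there is a birational map $g\colon Z\dasharrow X$ and a reduced divisor $D$ on $Z$, containing the strict transform of $\Delta$ and the $g$-exceptional divisors, such that the $(Z,D)$ form a bounded set.

\begin{thm}[{\cite[1.6]{HMX14}}]\label{t-crit}
Fix $n$ and $\delta,\epsilon>0$. Consider a log birationally bounded set of projective pairs $(X,\Delta)$ of dimension $n$ such that $K_X+\Delta$ is ample, the non-zero coefficients of $\Delta$ are at least $\delta$, and the total log discrepancy is greater than $\epsilon$. Then the varieties $X$ form a bounded set.
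\end{thm}

The next lemma is standard (cf.\ \cite[2.20]{Bir19}).

\begin{lem}\label{l-deg}
Fix a positive integer $r$ and a bounded set of normal projective varieties. Then the pairs $(X,D)$, where $X$ is in this set, $D\ge 0$, $rD$ is integral and $K_X+D\sim_\Q 0$, are bounded. So are the $(X,\Supp D)$.
\end{lem}
\begin{proof}
We may fix $n=\dim X$. Each $X$ has a very ample divisor $H$ with $H^n$ bounded. The intersection of $n-1$ general members of $|H|$ is a smooth connected curve in the smooth locus of $X$. If $g$ is its genus, then adjunction gives
$$D\cdot H^{n-1}=-K_X\cdot H^{n-1}=(n-1)H^n+2-2g\le (n-1)H^n+2.$$
Thus $X$, $rD$ and $\Supp D$ are cycles of bounded degree in a projective space of bounded dimension, and they are parametrized by finitely many Chow varieties.
\end{proof}

We now construct the complement.

\begin{prop}\label{p-comp}
Let $\sC$ be a bounded set of klt Fano varieties. There is a positive integer $m$ such that, for every $Z\in\sC$, the torsion subgroup of $\Cl(Z)$ is killed by $m$, and there is a $\Q$-divisor $C\ge 0$ on $Z$ with the following properties:
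\begin{enumerate}
\item $(Z,C)$ is klt and $m(K_Z+C)\sim 0$,
\item the components of $C$ span $\Cl(Z)\otimes\Q$, and
\item $\Sing Z\subset\Supp C$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sZ\to S$ be a projective family containing the members of $\sC$, and call a closed point $s\in S$ \emph{marked} if the fiber $Z_s$ is isomorphic to one of them. The conclusion persists when $m$ is replaced by a multiple. So by Noetherian induction we may assume that $S$ is a variety in which the marked points are dense, and it is enough to treat the marked points of some non-empty open subset. In particular we may replace $S$ by any variety \'etale over it.

The geometric generic fiber is a normal variety, since this condition on fibers is constructible. Resolving it by blow-ups and spreading out, we may assume that $S$ is smooth and that there are a projective birational morphism $\pi\colon\sY\to\sZ$ and divisors $\sE_j$ on $\sY$ such that:
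\begin{itemize}
\item $\sY$ is smooth over $S$, and $\sum\sE_j$ has simple normal crossings over $S$;
\item each $\pi_s\colon Y_s\to Z_s$ is a log resolution, and its prime exceptional divisors are the fibers $E_{j,s}$ of the $\sE_j$;
\item $-\sF$ is $\pi$-ample for some integral combination $\sF$ of the $\sE_j$.
\end{itemize}

Fix a marked point $0\in S$ and write $K_{Y_0}+\sum e_jE_{j,0}=\pi_0^*K_{Z_0}$, so that $e_j<1$. For a rational number $0<\tau\ll 1$ put
$$\Gamma=\sum e_j\sE_j+\tau\sF\qquad\text{and}\qquad \sL=-(K_{\sY/S}+\Gamma).$$
The coefficients of $\Gamma$ are less than $1$, and $\sL|_{Y_0}=-\pi_0^*K_{Z_0}-\tau\sF|_{Y_0}$ is ample. After shrinking $S$ around $0$, $\sL$ is ample over $S$.

Let $s$ be marked. By Kawamata--Viehweg vanishing and the rationality of klt singularities, $H^i(Y_s,\sO_{Y_s})=H^i(Z_s,\sO_{Z_s})=0$ for $i>0$. The exponential sequence then gives $\Pic(Y_s)=H^2(Y_s,\Z)$. Choose generators $P_1,\dots,P_\rho$ of $\Pic(Y_0)$. As $H^2(Y_0,\sO_{Y_0})=0$, the relative Picard scheme of $\sY/S$ is smooth over a neighborhood of $0$ \cite[9.4.8, 9.5.19]{Kle05}. Hence, after replacing $S$ by a connected affine \'etale neighborhood of $0$, the $P_i$ extend to classes $\sP_i\in\Pic(\sY)$.

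By Ehresmann's theorem the groups $H^2(Y_s,\Z)$ form a local system on $S$. The $\sP_i$ give global sections which generate the stalk at $0$, so the local system is constant and they generate every stalk. The $\sE_j$ also give global sections. It follows that, for marked $s$, the $\sP_i|_{Y_s}$ generate $\Pic(Y_s)$ and
$$\Cl(Z_s)=\Pic(Y_s)\big/\textstyle\sum_j\Z E_{j,s}\cong\Cl(Z_0).$$

Put $\sP_0=-(\sP_1+\dots+\sP_\rho)$. Choose a positive integer $l$ such that $l$ kills the torsion of the finitely generated group $\Cl(Z_0)$, $l\Gamma$ is integral, and $l\sL+\sP_i$ is very ample over $S$ for $0\le i\le\rho$. We show that $m=l(\rho+1)$ works. The assertion about torsion is clear. Given a marked point $s$, take general members $A_i$ of the linear systems of $(l\sL+\sP_i)|_{Y_s}$ and set
$$D=\Gamma|_{Y_s}+\frac1m\sum_{i=0}^\rho A_i,\qquad C=\pi_{s*}D=\frac1m\sum_{i=0}^\rho\pi_{s*}A_i.$$

Since $\sum A_i\sim m\sL|_{Y_s}$, we have $m(K_{Y_s}+D)\sim 0$, and $C$ is the crepant transform of $D$. By Bertini's theorem $D$ has simple normal crossings support, and its coefficients are less than $1$ because $m\ge 2$. This proves (1).

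The $\Q$-span of the $A_i$ contains $\sL|_{Y_s}$, hence each $\sP_i|_{Y_s}$, and so it is $\Pic(Y_s)\otimes\Q$. Pushing forward gives (2).

Finally, the fiber of $\pi_s$ over a singular point has positive dimension by Zariski's main theorem, so it meets the ample divisor $A_0$. As $A_0$ has no exceptional component, $\pi_s(A_0)\subset\Supp C$. This proves (3).
\end{proof}

\section{The main result}
We first bound the birational models of a bounded set of Fano varieties.

\begin{proof}[Proof of Theorem \ref{t-models}]
We may fix the dimension. Let $m$ and $C$ be given by Proposition \ref{p-comp}, and let $C_X$ be the crepant transform of $C$ on $X$.

Let $E$ be a $\phi$-exceptional divisor. Smooth varieties are terminal and $a(E,Z,0)\le 0$, so the center of $E$ lies in $\Sing Z$, and hence in $\Supp C$. Since $C\sim_\Q -K_Z$ is effective and $\Q$-Cartier, the coefficient of $E$ in $C_X$ is
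$$-a(E,Z,C)=-a(E,Z,0)+\mult_E C>0.$$
Therefore $C_X$ is effective, and its components are the strict transforms of the components of $C$ together with \emph{all} the $\phi$-exceptional divisors. The pair $(X,C_X)$ is klt and $m(K_X+C_X)\sim 0$. So its log discrepancies and its non-zero coefficients are positive multiples of $1/m$.

The kernel of $\phi_*\colon\Cl(X)\to\Cl(Z)$ is generated by the $\phi$-exceptional divisors. Hence the components of $C_X$ span $\Cl(X)\otimes\Q$. In particular an ample divisor on $X$ is $\Q$-linearly equivalent to a $\Q$-divisor $G$ with $\Supp G\subset\Supp C_X$. This $G$ is $\Q$-Cartier and ample. For a rational number $t>0$ put
$$\Delta=C_X+tG,\qquad\text{so that}\qquad K_X+\Delta\sim_\Q tG\ \text{ is ample.}$$
Choose $t$ sufficiently small, depending on $X$ and $G$. Then $\Supp\Delta=\Supp C_X$ and the non-zero coefficients of $\Delta$ are at least $1/(2m)$. Computing on a log resolution of $(X,C_X)$, we see that for small $t$ the total log discrepancy of $(X,\Delta)$ is also greater than $1/(2m)$.

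The map $\phi^{-1}$ has no exceptional divisors, and the strict transform of $\Delta$ on $Z$ is supported on $C$. The $(Z,\Supp C)$ are bounded by Lemma \ref{l-deg}, so the pairs $(X,\Delta)$ are log birationally bounded. Theorem \ref{t-crit} now shows that the varieties $X$ are bounded.
\end{proof}

To bound the anticanonical models we use two more results of \cite{HMX14}.

\begin{thm}[{\cite[1.5, 1.7]{HMX14}}]\label{t-hmx}
Fix $n$ and a DCC set $J\subset[0,1]$. Consider the projective log canonical pairs $(X,B)$ of dimension $n$ with $K_X+B\equiv 0$ and coefficients in $J$.
\begin{enumerate}
\item The coefficients that occur form a finite set.
\item Fix $\epsilon>0$. The varieties $X$ for which $-K_X$ is ample, and for which some such pair $(X,B)$ has total log discrepancy greater than $\epsilon$, form a bounded set.
\end{enumerate}
\end{thm}

\begin{lem}\label{l-eps}
Fix $n$ and a DCC set $I\subset[0,1]\cap\Q$. There are an integer $r>0$ and a number $\epsilon>0$ such that, for every projective klt pair $(X,B)$ of dimension $n$ with $K_X+B\equiv 0$ and coefficients in $I$, the divisor $rB$ is integral and the total log discrepancy is greater than $\epsilon$.
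\end{lem}
\begin{proof}
Theorem \ref{t-hmx}(1) gives $r$. If there is no $\epsilon$, we can find such pairs $(X_i,B_i)$ and divisors $E_i$ whose log discrepancies $\epsilon_i<1$ decrease strictly to $0$. Extracting $E_i$ by Theorem \ref{t-bchm}(1) when it is exceptional, we get numerically trivial klt pairs with coefficients in the DCC set $I\cup\{1-\epsilon_i\}_i$. Every $1-\epsilon_i$ occurs as a coefficient, which contradicts Theorem \ref{t-hmx}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $r$ and $\epsilon$ be as in Lemma \ref{l-eps}. Suppose first that $K_X+B\sim_\Q 0$. Let $X'\to X$ be a small $\Q$-factorialization and $B'$ the strict transform of $B$. For a rational number $0<\lambda\ll 1$, the pair $(X',(1+\lambda)B')$ is klt and $K_{X'}+(1+\lambda)B'\sim_\Q\lambda B'$ is big. Let $Z$ be its log canonical model and $\phi\colon X\dasharrow Z$ the induced birational contraction.

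The divisor $B_Z=\phi_*B$ is the crepant transform of $B$. So $(Z,B_Z)$ is klt, has coefficients in $I$, and satisfies $K_Z+B_Z\sim_\Q 0$. Moreover $-\lambda K_Z\sim_\Q K_Z+(1+\lambda)B_Z$ is ample. By Lemma \ref{l-eps} and Theorem \ref{t-hmx}(2), $Z$ belongs to a bounded set $\sC$ of klt Fano varieties which depends only on $n$ and $I$.

Let $E$ be a prime divisor on $X$ and $b\ge 0$ its coefficient in $B$. Then $a(E,Z,B_Z)=-b$. Since discrepancies do not decrease on passing to the log canonical model, $a(E,Z,(1+\lambda)B_Z)\ge-(1+\lambda)b$. Therefore
$$\lambda\, a(E,Z,0)=(1+\lambda)\,a(E,Z,B_Z)-a(E,Z,(1+\lambda)B_Z)\le 0.$$
By Theorem \ref{t-models} the varieties $X$ are bounded. As $rB$ is integral, the pairs $(X,B)$ are bounded by Lemma \ref{l-deg}.

Let $m$ be the integer attached to $\sC$ by Proposition \ref{p-comp}, and put $k=mr$. The integral divisor $r(K_Z+B_Z)$ is torsion in $\Cl(Z)$, so $k(K_Z+B_Z)\sim 0$. Taking the crepant transform gives $k(K_X+B)\sim 0$.

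Now assume only that $\kappa(K_X+B)=0$. A small $\Q$-factorialization changes neither the hypotheses nor $h^0(k(K_X+B))$, so we may assume that $X$ is $\Q$-factorial. Let $(X'',B'')$ be a minimal model as in Theorem \ref{t-bchm}(3). It is klt, and $B''$ is big with coefficients in $I$. Since $K_{X''}+B''$ is semiample of Iitaka dimension $0$, it is $\Q$-linearly trivial. By the first case, $k(K_{X''}+B'')\sim 0$. Let $D$ be the crepant transform of $B''$ on $X$. Discrepancies do not decrease on passing to a minimal model, so $D\le B$, and hence
$$\lfloor k(K_X+B)\rfloor\ge k(K_X+D)\sim 0.$$
Thus $h^0(k(K_X+B))\ge 1$, and equality holds because $\kappa(K_X+B)=0$.
\end{proof}

\end{document}
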